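\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\WS}{\texttt{WalkSAT}}
\newcommand{\PHI}{\boldsymbol{\Phi}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\whp}{w.h.p.}

\title{A short proof that WalkSAT is linear on random 2-SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berenbrink, Coja-Oghlan, Cooper, G\"otte, Hintze and Zakharov [arXiv 2024] showed that \WS\ solves random 2-SAT in linear expected time at every clause/variable density $\alpha<1$, and stated a bound of $Cn/(1-\alpha)^2$ flips.
We give a short elementary proof of the stronger bound $3n/(1-\alpha)$.
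The key observation is that, away from cycles, the expected number of flips of a variable is at most twice the number of implication paths that start from its value in a satisfying assignment.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
The \WS\ algorithm searches for a satisfying assignment of a CNF by repeatedly flipping a random variable of a violated clause.
Papadimitriou~\cite{Pap} proved that $O(n^2)$ flips suffice in expectation on any satisfiable 2-CNF with $n$ variables.
On random 2-CNFs the algorithm is much faster.
Semerjian and Monasson~\cite{SM} predicted, and Alekhnovich and Ben-Sasson~\cite{AB} conjectured, that it takes linear time throughout the satisfiable regime.

Berenbrink, Coja-Oghlan, Cooper, G\"otte, Hintze and Zakharov~\cite{BCCGHZ} confirmed this.
Their proof runs a random walk argument on the set of literals implied by each single literal.
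It then controls the sizes of these sets by means of a branching process tail bound, results on the components of random graphs, a truncation and Azuma's inequality.
The aim of this note is to replace all of this by a recursion for the expected number of flips and a count of paths.

\subsection{The main result}
Let $\PHI=a_1\wedge\dots\wedge a_m$ be a random 2-CNF on the variables $x_1,\dots,x_n$.
The clauses $a_i$ are independent, and each is uniform among the $4n(n-1)$ ordered pairs of literals on distinct variables.
We assume that $m/n\to\alpha$ as $n\to\infty$.
An event holds \emph{with high probability} (`\whp') if its probability tends to one.
Write $T(\Phi)$ for the number of flips that \WS\ makes on input $\Phi$, so that $\ex[T(\PHI)\mid\PHI]$ averages over the choices of the algorithm alone.

\begin{theorem}\label{thm_main}
For every $0\le\alpha<1$ we have
\[
\ex[T(\PHI)\mid\PHI]\le\frac{3n}{1-\alpha}\qquad\text{\whp}
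\]
\end{theorem}

In particular, the bound $Cn/(1-\alpha)^2$ of \cite[Theorem~1.1]{BCCGHZ} holds with $C=3$.
The proof also applies to any initial assignment, and to any rule for selecting the violated clause that does not look at future coin tosses.

Section~\ref{sec_strategy} derives the theorem from three propositions and discusses earlier work.
Sections~\ref{sec_random}--\ref{sec_cycles} prove the propositions.

\subsection{Preliminaries and notation}
A clause consists of two literals on distinct variables, and we identify $l\vee l'$ with $l'\vee l$.
\WS\ starts from the all-true assignment.
As long as some clause is violated, it performs the following \emph{step}.
\begin{enumerate}
\item Select a violated clause uniformly at random. Both of its literals are currently false.
\item Toss a fair coin to choose one of the two literals, and make that literal true by flipping its variable.
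\end{enumerate}
The pseudocode in~\cite{BCCGHZ} also halts after $100n^2$ steps.
We omit this cut-off, which can only decrease $T$.

Logarithms are natural, $n$ is assumed large, and the constants in $O(\cdot)$ may depend on $\alpha$ and on any subscripts.
Apart from the inequality of Markov, the only result that we quote is the location of the satisfiability threshold.

\begin{theorem}[Chv\'atal and Reed~\cite{CR}, Goerdt~\cite{Goerdt}]\label{thm_sat}
If $\alpha<1$, then $\PHI$ is satisfiable \whp
\end{theorem}

\section{Proof strategy}\label{sec_strategy}

\noindent
Suppose that \WS\ selects the clause $\neg l\vee l'$.
It is then exactly as likely to make $l'$ true as to make $l$ false.
So in expectation the flips that falsify $l$ can be charged to flips of the literals that $l$ implies.
Repeating this charges every flip to an implication path, unless we run into a cycle.
A random formula with $\alpha<1$ has $O(n/(1-\alpha))$ implication paths, and cycles affect so few variables that an exponential bound suffices for them.

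\subsection{The implication digraph}
Let $\Phi$ be a 2-CNF on $n$ variables with a satisfying assignment $\sigma^*$.
Call a literal \emph{correct} if it is true under $\sigma^*$.
The digraph $G=G(\Phi,\sigma^*)$ has the $n$ correct literals as its vertices, and it has an arc $l\to l'$ whenever $\neg l\vee l'$ is a clause of $\Phi$.

\begin{fact}\label{fact_G}
\begin{enumerate}
\item[(i)] If $l$ is correct and $\neg l\vee l'$ is a clause of $\Phi$, then $l'$ is correct, and thus $l\to l'$ in $G$.
\item[(ii)] Distinct vertices of $G$ have distinct variables, and distinct arcs come from distinct clauses.
\end{enumerate}
\end{fact}
\begin{proof}
Part (i) holds because $\sigma^*$ satisfies the clause.
For (ii), each variable has just one correct literal.
A clause $l\vee l'$ can only give the arcs $\neg l\to l'$ and $\neg l'\to l$, and it cannot give both because $l$ and $\neg l$ are not both correct.
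\end{proof}

Paths and cycles are directed and do not repeat vertices.
A single vertex counts as a path.
Let $p(l)$ be the number of paths of $G$ that start at $l$, and let $P=\sum_lp(l)$ be the total number of paths.

A \emph{lasso} is a path $l_1\to\dots\to l_k$ together with an arc from $l_k$ back to one of $l_1,\dots,l_{k-1}$.
Let $U$ be the set of vertices that lie on a lasso or can be reached from one.
Then
\begin{equation}\label{eq_U}
\text{no arc leaves $U$, and no cycle can be reached from a vertex outside $U$.}
\end{equation}
The first claim is clear.
For the second, a vertex that can reach a cycle lies on a lasso: follow a shortest path to the cycle and then go around it.

The following proposition is all that we need to know about the random formula.
We prove it in Section~\ref{sec_random}.

\begin{proposition}\label{prop_random}
Let $0\le\alpha<1$. Then \whp\ for every satisfying assignment $\sigma^*$ of $\PHI$ the digraph $G(\PHI,\sigma^*)$ satisfies
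\[
|U|\le\log\log n\qquad\text{and}\qquad 2P\le\frac{2.5\,n}{1-\alpha}.
\]
\end{proposition}

\subsection{Counting flips}
The next two statements concern an arbitrary 2-CNF $\Phi$ with a satisfying assignment $\sigma^*$.
For a correct literal $l$, let $F(l)$ be the number of times that \WS\ flips the variable of $l$.

\begin{proposition}\label{prop_paths}
If no cycle of $G$ can be reached from $l$, then $\ex[F(l)]\le2p(l)$.
\end{proposition}

\begin{proposition}\label{prop_cycles}
We have $\sum_{l\in U}\ex[F(l)]\le|U|\,2^{|U|}$.
\end{proposition}

Their proofs are in Sections~\ref{sec_paths} and~\ref{sec_cycles}.

\subsection{The expected running time}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By Theorem~\ref{thm_sat} and Proposition~\ref{prop_random}, \whp\ $\PHI$ has a satisfying assignment $\sigma^*$ for which both bounds of that proposition hold.
Fix such a formula $\Phi$ and assignment $\sigma^*$.
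Each step flips the variable of exactly one correct literal.
Hence \eqref{eq_U} and Propositions~\ref{prop_paths} and~\ref{prop_cycles} give
\[
\ex[T(\Phi)]=\sum_{l\notin U}\ex[F(l)]+\sum_{l\in U}\ex[F(l)]
\le2P+|U|\,2^{|U|}
\le\frac{2.5\,n}{1-\alpha}+\log n\log\log n\le\frac{3n}{1-\alpha}.\qedhere
\]
\end{proof}

\subsection{Discussion}
The closest earlier work is~\cite{BCCGHZ}, and we borrow one idea from it.
Once all literals of a set that is closed under implication are true, \WS\ never flips them again \cite[Section~2.2]{BCCGHZ}.
Proposition~\ref{prop_cycles} is a crude version of the quadratic bound that those authors derive from this observation and from Papadimitriou's argument~\cite{Pap}.
Its proof just waits for a run of favourable coin tosses, a familiar device in the analysis of local search (cf.~\cite{Sch}).
In~\cite{BCCGHZ} the quadratic bound is applied to the implied set of every correct literal.
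We use our version once, on a set of at most $\log\log n$ literals.
All other variables are handled by Proposition~\ref{prop_paths}, which we have not found in the literature.

Having a linear bound in place of a quadratic one also matters for the dependence on $\alpha$.
The number of literals implied by a given literal converges in distribution to the size of a Galton--Watson tree with Poisson$(\alpha)$ offspring.
This size has mean $(1-\alpha)^{-1}$ but second moment $(1-\alpha)^{-3}$.
So the sum of squares in \cite[Section~2.1]{BCCGHZ} appears to be of order $n/(1-\alpha)^3$, rather than $n/(1-\alpha)^2$ as stated in the arXiv version.
This has no bearing on linearity for fixed $\alpha$, and Theorem~\ref{thm_main} shows that the running time bound stated there is true.
We do not claim that our own dependence on $\alpha$ is optimal.

The implication digraph goes back to Aspvall, Plass and Tarjan~\cite{APT}.
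First moment counts of its paths and cycles have been standard since~\cite{CR,Goerdt}, and Section~\ref{sec_random} is a routine calculation of this kind.
The numbers $p(l)$ are similar in spirit to the `terminators' of Alekhnovich and Ben-Sasson~\cite{AB}, which are weighted satisfying assignments.
Their running time bound involves the product of the total weight and the largest weight, whereas only the total $P$ enters ours.

For longer clauses, \WS\ is known to take linear time on random 3-CNFs up to density about $1.63$~\cite{AB}, and on random $k$-CNFs up to density of order $2^k/k$ for large $k$~\cite{COF}.
Gao, He and Jiang~\cite{GHJ} recently studied its worst-case behaviour on 3-CNFs with few occurrences per variable.

\section{Proof of Proposition~\ref{prop_random}}\label{sec_random}

\noindent
A random clause equals a prescribed one, up to order, with probability $q=1/(2n(n-1))$.
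Put $\beta=2nmq=m/(n-1)$.
Since $\beta\to\alpha$, we may assume that $\beta\le(1+\alpha)/2<1$.

Let $H$ be a digraph with $v$ vertices and $e$ arcs.
A \emph{labelling} of $H$ assigns literals $l_w$ on distinct variables to the vertices $w$, and distinct indices from $\{1,\dots,m\}$ to the arcs.
It \emph{occurs} if $a_i=\neg l_w\vee l_{w'}$ whenever the arc $w\to w'$ has index $i$.
Let $Z(H)$ be the number of labellings that occur.
Then
\begin{equation}\label{eq_first}
\ex[Z(H)]\le(2n)^vm^eq^e=(2n)^{v-e}\beta^e.
\end{equation}
By Fact~\ref{fact_G}(ii), every embedding of $H$ into $G(\PHI,\sigma^*)$ gives a labelling that occurs.
Note that $Z(H)$ does not depend on $\sigma^*$.
The proposition is the conjunction of the next two lemmas.

\begin{lemma}
W.h.p.\ we have $|U|\le\log\log n$ for every satisfying assignment $\sigma^*$.
\end{lemma}
\begin{proof}
For $u\in U$, take a lasso from which $u$ can be reached and a shortest path from that lasso to $u$.
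Their union has as many arcs as vertices, say $v$.
Given $v$, its shape and the position of $u$ are determined by the size of the lasso, the head of its closing arc and the first vertex of the path.
So there are at most $v^3$ such marked shapes $H$ for each $v$.
Let $Y$ be the sum of $Z(H)$ over all marked shapes.
Then $|U|\le Y$ for every $\sigma^*$, and \eqref{eq_first} gives $\ex[Y]\le\sum_{v\ge1}v^3\beta^v=O(1)$.
Markov's inequality completes the proof.
\end{proof}

\begin{lemma}
W.h.p.\ we have $2P\le2.5\,n/(1-\alpha)$ for every satisfying assignment $\sigma^*$.
\end{lemma}
\begin{proof}
Write $Z_k$ for $Z(H)$ when $H$ is the path with $k$ arcs, and let $Z=\sum_{k\ge0}Z_k$.
A path $l_0\to\dots\to l_k$ of $G$ gives two labellings that occur, one by $l_0,\dots,l_k$ and one by $\neg l_k,\dots,\neg l_0$.
The first uses only correct literals and the second uses none, so all these labellings are distinct and $2P\le Z$.
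By~\eqref{eq_first},
\[
\ex[Z_k]\le2n\beta^k,\qquad\text{and so}\qquad\ex[Z]\le\frac{(2+o(1))n}{1-\alpha}.
\]
By Markov's inequality it now suffices to show that $\ex|Z-\ex Z|=o(n)$.

Fix $k$.
Labellings with disjoint sets of indices occur independently.
Hence $\Var(Z_k)$ is at most the expected number of ordered pairs of occurring labellings that share an index.
Such a pair uses $j\le2k$ clauses.
Viewed as edges between variables, these clauses form a connected multigraph, so they contain at most $j+1$ variables.
There are $O_k(m^jn^{j+1})$ pairs of labellings with $j$ indices and at most $j+1$ variables, and each pair occurs with probability at most $q^j$.
As $mnq\le1$, we obtain $\Var(Z_k)=O_k(n)$.
Therefore, for every fixed $K$,
\[
\ex|Z-\ex Z|\le\sum_{k<K}\sqrt{\Var(Z_k)}+2\sum_{k\ge K}\ex[Z_k]\le O_K(\sqrt n)+\frac{4n\beta^K}{1-\beta}.
\]
Divide by $n$, let $n\to\infty$, and then let $K\to\infty$.
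\end{proof}

\section{Proof of Proposition~\ref{prop_paths}}\label{sec_paths}

\noindent
For any literal $l$, let $N(l)\in[0,\infty]$ be the expected number of steps that change $l$ from false to true.
Steps that make $l$ true alternate with steps that make $\neg l$ true, so
\begin{equation}\label{eq_alternate}
N(l)\le1+N(\neg l).
\end{equation}
Now let $l$ be correct.
By Fact~\ref{fact_G}(i), a step that makes $\neg l$ true selects a clause $\neg l\vee l'$ with $l\to l'$.
Whenever such a clause is selected, the coin is as likely to choose $l'$ as $\neg l$.
Summing over all steps and all out-neighbours $l'$ of $l$ gives
\begin{equation}\label{eq_coin}
N(\neg l)\le\sum_{l':\,l\to l'}N(l').
\end{equation}

Suppose that no cycle can be reached from $l$.
Then the same is true of its out-neighbours, and
\[
p(l)=1+\sum_{l':\,l\to l'}p(l').
\]
By induction on $p(l)$, the inequalities \eqref{eq_alternate} and~\eqref{eq_coin} yield $N(\neg l)\le p(l)-1$ and $N(l)\le p(l)$.
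Hence $\ex[F(l)]=N(l)+N(\neg l)\le2p(l)$.\qed

\section{Proof of Proposition~\ref{prop_cycles}}\label{sec_cycles}

\noindent
Let $s=|U|$; we may assume that $s\ge1$.
Call a step \emph{relevant} if its clause contains $u$ or $\neg u$ for some $u\in U$.
Only relevant steps can change the values of the literals in $U$, so it suffices to bound their expected number by $s2^s$.

The clause of a relevant step always contains a literal from $U$.
Indeed, if it has the form $\neg u\vee l'$ with $u\in U$, then $l'\in U$ by Fact~\ref{fact_G}(i) and~\eqref{eq_U}.
This literal is currently false, because the clause is violated.
Designate one such literal before the coin is tossed, and call the step \emph{lucky} if the coin chooses it.
Given the past, a relevant step is lucky with probability $1/2$, and a lucky step reduces the number of false literals in $U$ by one.
After $s$ lucky relevant steps in a row all literals of $U$ would be true, and no further relevant step could occur.

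Split the relevant steps into consecutive blocks of length $s$, where the last block may be shorter.
Whatever happened before it, a block contains no unlucky step with probability at least $2^{-s}$, and in that case it is the last block.
So the expected number of blocks is at most $2^s$, and the expected number of relevant steps is at most $s2^s$.\qed

\end{document}
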